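\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fD}{\mathfrak D}
\newcommand{\sE}{\mathsf E}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Limit cycles of Christoffel--Darboux kernels by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eichinger, Kheifets, Luki\'c and Yuditskii proved that rescaled Christoffel--Darboux kernels approach a limit cycle when the Weyl function is asymptotically self-similar. We deduce this from a comparison principle in which self-similarity plays no role: Weyl functions that are asymptotically equal along the normal have asymptotically equal rescaled kernels. The proof takes one page. Its only deep input is de Branges' theorem, which is already needed to define the cycle.

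We also give an elementary proof of their second main result, the parametrization by $M$-type of the limit chain of a quadratic Julia set. An explicit positive quadratic form replaces limit periodicity and the spectral analysis of the hull. This extends the result from $x^2-\lambda$ with $\lambda>3$ to all $\lambda>2$.
\end{abstract}

\maketitle

\section{Introduction}

Consider a probability measure $\mu$ on $\bbR$ with infinite support, finite moments and a determinate moment problem. Denote its orthonormal polynomials by $p_n$, and put
\[
q_n(z)=\int\frac{p_n(x)-p_n(z)}{x-z}\,d\mu(x),\qquad m_\mu(z)=\int\frac{d\mu(x)}{x-z}.
\]
The matrix Christoffel--Darboux (CD) kernel is
\begin{equation}\label{eq:CD}
\cK_\mu(n,z,w)=\sum_{k=0}^{n-1}v_k(z)v_k(w)^*,\qquad v_k=\begin{pmatrix}-q_k\\ p_k\end{pmatrix},
\end{equation}
interpolated linearly between integers. Its $(2,2)$ entry is the scalar CD kernel $K(n,z,w)$, whose behavior near a point $\xi\in\bbR$ governs the zeros of $p_n$ near $\xi$.

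Limits of rescaled CD kernels have been studied extensively; see \cite{Lub,ELS,ELW} and the references there. Eichinger, Kheifets, Luki\'c and Yuditskii \cite{EKLY} found that for fractal measures the limit can be replaced by a periodic family of kernels. This applies to the Cantor measure and to balanced measures of real Julia sets.

The first goal of this paper is a shorter proof of their limit cycle theorem. The second is a shorter proof of their theorem on the limit chain of a quadratic Julia set. Neither proof relies on a result of \cite{EKLY}.

\subsection{Limit cycle behavior}
The kernels \eqref{eq:CD} come from a canonical system, and we work with arbitrary canonical systems. Definitions are recalled in Section~\ref{sec:prel}.

A \emph{Herglotz function} is an analytic map from the upper half-plane $\bbC_+$ to $\ol{\bbC_+}=\bbC_+\cup\bbR\cup\{\infty\}$. We call it \emph{nontrivial} if it is not the constant $0$ or $\infty$. Each Herglotz function $m$ has trace parametrized transfer matrices $\fD_m(t,z)$ and kernels $\cK_m(t,z,w)$. If $m$ is nontrivial and $s>0$, there is a unique $t=t_m(s)$ with
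\[
(\cK_m)_{11}(t,0,0)\,(\cK_m)_{22}(t,0,0)=s^2,
\]
and we write $\cK_m[s]=\cK_m(t_m(s),\cdot,\cdot)$. For $r,g>0$ let
\[
(\cR_{r,g}\cK)(z,w)=\frac1r\,\cV(g)\,\cK\Big(\frac zr,\frac wr\Big)\cV(g),\qquad \cV(g)=\diag(g^{1/2},g^{-1/2}).
\]
Convergence of kernels always means locally uniform convergence. We write $f\asymp g$ if $f/g$ stays between two positive constants, and $z^\beta$ is the principal branch.

\begin{theorem}[{\cite[Theorems 1.2 and 3.6]{EKLY}}]\label{thm:cycle}
Let $H$ be a limit point Hamiltonian with Weyl function $m_H$ and kernels $\cK_H$; for instance, $m_H=m_\mu$ and $\cK_H=\cK_\mu$. Let $\xi\in\bbR$, $\beta\in(-1,1)$ and $\rho>1$. Let $\omega$ be a complex function on the positive imaginary axis, not identically zero, with $\omega(i\rho y)=\omega(iy)$ and
\begin{equation}\label{eq:hyp}
\lim_{y\downarrow0}\big|(iy)^{-\beta}m_H(\xi+iy)-\omega(iy)\big|=0.
\end{equation}
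Then:
\begin{enumerate}[(a)]
\item $\omega$ extends analytically to $\bbC_+$ with $\omega(\rho z)=\omega(z)$, and $m_{\beta,\omega}(z)=z^\beta\omega(z)$ is a nontrivial Herglotz function.
\item The kernels $\cL_s=\cR_{s,s^\beta}\cK_{m_{\beta,\omega}}[s]$, $s>0$, are generated by entire $J$-inner matrix functions of determinant one. They are continuous in $s$, and $\cL_{\rho s}=\cL_s$.
\item The function $r(L)=\sqrt{(\cK_H)_{11}(L,\xi,\xi)(\cK_H)_{22}(L,\xi,\xi)}$ is continuous, tends to $\infty$, and is strictly increasing where it is positive. With $r=r(L)$,
\begin{equation}\label{eq:cycle}
\lim_{L\to\infty}\left(\frac1r\,\cV(r^\beta)\,\cK_H\Big(L,\xi+\frac zr,\xi+\frac wr\Big)\cV(r^\beta)-\cL_r(z,w)\right)=0.
\end{equation}
\end{enumerate}
\end{theorem}

For orthogonal polynomials, the $(2,2)$ entry of \eqref{eq:cycle} gives the limit cycle of the scalar kernels $r^{-1-\beta}K(n,\xi+z/r,\xi+w/r)$. We obtain Theorem~\ref{thm:cycle} from the following comparison principle.

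\begin{theorem}\label{thm:comp}
Let $m,\tilde m$ be nontrivial Herglotz functions with $m(iy)/\tilde m(iy)\to1$ as $y\downarrow0$. Let $g$ be a positive function with $g(r)|\tilde m(i/r)|\asymp1$ as $r\to\infty$. Then
\[
\cR_{r,g(r)}\big(\cK_m[r]-\cK_{\tilde m}[r]\big)\to0,\qquad r\to\infty.
\]
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item As in \cite{EKLY}, the tools are rescaling, compactness and de Branges' theorem. The proof there first upgrades \eqref{eq:hyp} to locally uniform convergence. It then follows one system along subsequences on which $\log_\rho r$ converges modulo one, using the homeomorphism between Hamiltonians and Weyl functions and a uniform bound on trace times. Periodicity of the cycle is proved separately.

Here two systems are compared at the same scale. Their common subsequential limits never have to be identified, so no phases are tracked. Periodicity is read off from the identity \eqref{eq:scale}. The little continuity that we need is proved in Lemma~\ref{lem:compact}.
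\item Rescaling goes back to Kasahara \cite{Kas}. It was developed for canonical systems in \cite{EKT,LPW} and applied to CD kernels in \cite{ELS}. The geometric mean of the diagonal entries appears in \cite{JL,LPW}, and its use as the scale in \eqref{eq:cycle} is due to \cite{EKLY}. Comparing two measures to prove universality is Lubinsky's idea \cite{Lub}, although his mechanism is different. Apart from its last assertion, Lemma~\ref{lem:compact} is the standard compactness argument for canonical systems; compare \cite[Chapter 5]{Rem}.
\item In \cite{EKLY}, $\omega$ is given on all of $\bbC_+$; if it is analytic there, it coincides with the extension in (a). The off-diagonal sign in \eqref{eq:CD} is the one produced by the transfer matrices. The opposite sign amounts to conjugating all kernels by $\diag(-1,1)$.
\end{enumerate}
\end{remark}

\subsection{The scaling function and parametrization by $M$-type}\label{sec:introM}
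Let $T(x)=x^2-\lambda$ with $\lambda>2$, and let $\xi<-1$ be its negative fixed point. Then $\lambda=\xi^2-\xi$, and the multiplier is $\rho=2\xi<-2$. The shift $x=z+\xi$ conjugates $T$ to the polynomial $z(z+\rho)$ used in \cite{EKLY}.

Let $\sE_0\subset\bbR$ be the Julia set, $\mu$ its balanced measure, and $G$ its Green function with pole at $\infty$. The Poincar\'e function
\[
F=\lim_{k\to\infty}F_k,\qquad F_k(z)=T^{\circ k}(\xi+z/\rho^k),
\]
is entire and real on $\bbR$, with $F(\rho z)=T(F(z))$ and $F'(0)=1$; see \cite[\S8]{Mil}. Put
\[
\sE=F^{-1}(\sE_0),\qquad M(z)=G(F(z)),\qquad m_\sE(z)=F'(z)\,m_\mu(F(z)).
\]
Then $M$ is a symmetric Martin function of $\bbC\setminus\sE$, and $m_\sE$ is the Herglotz function of the limit cycle at $\xi$.

\begin{theorem}\label{thm:type}
Let $\lambda>2$, $\fD=\fD_{m_\sE}$, $\cK=\cK_{m_\sE}$ and $\kappa=\log|\rho|/\log2$.
\begin{enumerate}[(a)]
\item For every $t>0$ the $M$-type of $\fD(t,\cdot)$ exists, in the sense that the limit
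\[
\ell(t)=\lim_{y\to\infty}\frac{\log\|\fD(t,iy)\|}{M(iy)}
\]
exists. The function $\ell$ is a continuous increasing bijection of $(0,\infty)$.
\item Let $t(\ell)$ be its inverse. The functions
\[
b(\ell)=\ell^{-1}\cK_{22}(t(\ell),0,0),\qquad c(\ell)=\ell^{-\kappa}\sqrt{\cK_{11}(t(\ell),0,0)\cK_{22}(t(\ell),0,0)}
\]
are positive, continuous and invariant under $\ell\mapsto2\ell$. As $n\to\infty$,
\[
K(n,\xi,\xi)\sim n\,b(n),\qquad r(n)\sim n^\kappa c(n).
\]
\end{enumerate}
\end{theorem}

For $\lambda>3$, that is $\rho<1-\sqrt{13}$, this is \cite[Theorems 1.8 and 1.10]{EKLY}. That proof computes the chain at dyadic values of $\ell$ and describes a possible jump between them. It excludes the jump using limit periodicity of the Jacobi matrix \cite{BBM} and absence of point spectrum on its whole hull \cite{ELY}.

We need none of this. Adding an explicit boundary term to $K(n,\xi,\xi)$ makes it exactly self-similar. Its increments are then uniformly positive definite quadratic forms, so a dyadic interval cannot pass almost all of its mass to one half. This last step is familiar from energy measures on fractals \cite{Kus}.

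\medskip
Section~\ref{sec:prel} collects standard facts on canonical systems. Theorems~\ref{thm:cycle} and~\ref{thm:comp} are proved in Section~\ref{sec:cycle}, and Theorem~\ref{thm:type} in Section~\ref{sec:quad}.

\section{Preliminaries}\label{sec:prel}

\subsection{Canonical systems, kernels and Weyl functions}
A \emph{Hamiltonian} is a locally integrable function $H:[0,\infty)\to\bbR^{2\times2}$ with $H\ge0$ and $H\ne0$ a.e. Its transfer matrix is the solution of
\[
\partial_t\fA_H(t,z)J=z\fA_H(t,z)H(t),\qquad \fA_H(0,z)=I,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
It is entire in $z$, real for real $z$, $J$-inner, and has determinant one. Its kernel is
\begin{equation}\label{eq:kernel}
\cK_H(t,z,w)=\frac{\fA_H(t,z)J\fA_H(t,w)^*-J}{z-\ol w}=\int_0^t\fA_H(s,z)H(s)\fA_H(s,w)^*\,ds.
\end{equation}

Write $A\star\tau$ for the M\"obius action of a matrix $A$. For $z\in\bbC_+$, the Weyl disks $\fA_H(t,z)\star\ol{\bbC_+}$ decrease with $t$. They shrink to a point if and only if $\int_0^\infty\tr H=\infty$, which is the \emph{limit point case}. That point is $m_H(z)$, and $m_H$ is a Herglotz function. For these facts see \cite[Chapters 1 and 3]{Rem}.

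\begin{theorem}[{de Branges \cite{dB}; see \cite[Theorem 5.1]{Rem}}]\label{thm:dB}
Every Herglotz function $m$ is the Weyl function of exactly one Hamiltonian with $\tr H=1$, up to equality a.e.
\end{theorem}

The transfer matrices and kernels of this Hamiltonian are $\fD_m$ and $\cK_m$. A change of the variable $t$ makes any limit point Hamiltonian have trace one, so
\begin{equation}\label{eq:trace}
\fA_H(L,\cdot)=\fD_{m_H}(t,\cdot),\quad \cK_H(L,\cdot,\cdot)=\cK_{m_H}(t,\cdot,\cdot),\quad\text{where } t=\tr\cK_H(L,0,0).
\end{equation}

Let $\sigma_H(L)$ be the product of the diagonal entries of $\cK_H(L,0,0)=\int_0^LH$. These entries are continuous and nondecreasing, and their sum increases strictly to $\infty$. If one of them vanishes identically, then $\fA_H$ is triangular and $m_H$ is the constant $0$ or $\infty$. So for nontrivial $m_H$, the function $\sigma_H$ is continuous, tends to $\infty$, and is strictly increasing where it is positive. Hence $t_m(s)$ is well defined and continuous in $s$, and
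\begin{equation}\label{eq:geom}
\cK_H(L,\cdot,\cdot)=\cK_{m_H}[s]\qquad\text{whenever }\sigma_H(L)=s^2>0.
\end{equation}

A Herglotz function that takes a value in $\bbR\cup\{\infty\}$ is constant. By the integral representation, a Herglotz function $h\not\equiv\infty$ satisfies
\begin{equation}\label{eq:herg}
|h(iy)|\le Cy,\qquad \Im h(iy)\ge c/y\qquad (y\ge1),
\end{equation}
with $c>0$ unless $h$ is a real constant.

\subsection{Jacobi recursion}
Given $\mu$, let $H(t)=v_n(0)v_n(0)^*$ for $n\le t<n+1$. This is the usual Hamiltonian of a Jacobi matrix; see \cite[Section 2]{ELS}. It is in the limit point case, with $m_H=m_\mu$ and $\cK_H=\cK_\mu$.

For integers $n\ge1$ one has $\fA_H(n,z)=A_n(z)A_n(0)^{-1}$. Here $A_n$ is the matrix with columns $a_nv_{n-1}$ and $v_n$, and $a_n>0$ are the off-diagonal Jacobi parameters. In particular,
\begin{equation}\label{eq:column}
\fA_H(n,z)\fA_H(n,\xi)^{-1}v_n(\xi)=v_n(z).
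\end{equation}

\subsection{Rescalings}
\begin{lemma}\label{lem:rescale}
Let $H$ be a limit point Hamiltonian, $\xi\in\bbR$, $r,g>0$ and $\cV=\cV(g)$. Then
\[
W(t,z)=\cV\,\fA_H(t,\xi+z/r)\,\fA_H(t,\xi)^{-1}\cV^{-1}
\]
is the transfer matrix of a limit point Hamiltonian with Weyl function $g\,m_H(\xi+z/r)$ and kernels $r^{-1}\cV\,\cK_H(t,\xi+z/r,\xi+w/r)\,\cV$.
\end{lemma}

\begin{proof}
The matrix $U=\cV\fA_H(t,\xi)$ lies in $\mathrm{SL}(2,\bbR)$, and all such matrices satisfy $U^*JU=UJU^*=J$. Differentiation gives $\partial_tWJ=zW\cdot r^{-1}UHU^*$, and \eqref{eq:kernel} gives the kernels. The Weyl disks of $W$ at $z$ are those of $\fA_H$ at $\xi+z/r$, multiplied by $g$.
\end{proof}

\section{Comparison of kernels and limit cycles}\label{sec:cycle}

Let $m$ be nontrivial. By Lemma~\ref{lem:rescale}, $\cR_{r,g}\cK_m[r]$ is a kernel of a system with Weyl function $g\,m(\cdot/r)$. Its diagonal entries at the origin have product one. So \eqref{eq:geom} gives
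\begin{equation}\label{eq:scale}
\cR_{r,g}\cK_m[r]=\cK_{g\,m(\cdot/r)}[1].
\end{equation}

\begin{lemma}\label{lem:compact}
Every sequence of Herglotz functions has a subsequence $f_n$ that converges pointwise to a Herglotz function $f$, with $\fD_{f_n}\to\fD_f$ and $\cK_{f_n}\to\cK_f$ locally uniformly in all variables. If $f$ is nontrivial, then also $\cK_{f_n}[1]\to\cK_f[1]$.
\end{lemma}

\begin{proof}
Let $H_n$ be the Hamiltonians of trace one, with transfer matrices $\fD_n$. Then $\|H_n\|\le1$ and
\[
\fD_n(t,z)=I-z\int_0^t\fD_n(s,z)H_n(s)J\,ds.
\]
Thus $\|\fD_n(t,z)\|\le e^{t|z|}$, and the $\fD_n$ are equicontinuous on compact sets. Pass to a subsequence along which $H_n\to H$ weak-$*$ in $L^\infty$ and $\fD_n$ converges locally uniformly. Then $H\ge0$, $\tr H=1$, and the integral equation passes to the limit. Hence $\fD_n\to\fA_H=\fD_f$, where $f=m_H$. The kernels converge by \eqref{eq:kernel} and the maximum principle.

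For $z\in\bbC_+$ and every $t$ we have $\fD_n(t,z)^{-1}\star f_n(z)\in\ol{\bbC_+}$. So each accumulation point of $f_n(z)$ on the Riemann sphere lies in every Weyl disk of $H$, and therefore equals $f(z)$.

Finally, let $f$ be nontrivial, so that $f_n$ is nontrivial for large $n$. Put $t=t_f(1)$ and take $0<\epsilon<t$. The inequalities $\sigma_H(t-\epsilon)<1<\sigma_H(t+\epsilon)$ persist with $H_n$ in place of $H$ for large $n$. Hence $t_{f_n}(1)\to t$, which proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Put $f_r=g(r)m(\cdot/r)$ and $\tilde f_r=g(r)\tilde m(\cdot/r)$. By \eqref{eq:scale}, we must show that $\cK_{f_r}[1]-\cK_{\tilde f_r}[1]\to0$.

Any sequence $r\to\infty$ has a subsequence along which the conclusions of Lemma~\ref{lem:compact} hold for both families, with limits $f$ and $\tilde f$. The choice of $g$ gives $0<|\tilde f(i)|<\infty$, so $\tilde f$ is nontrivial. Since $f_r(iy)/\tilde f_r(iy)\to1$ for every $y>0$, the identity theorem gives $f=\tilde f$. Both kernels therefore converge to $\cK_f[1]$ along the subsequence.
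\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
By Lemma~\ref{lem:rescale} with $r=g=1$, we may assume $\xi=0$. Write $m=m_H$.

(a) By \eqref{eq:hyp} and periodicity, $\rho^{n\beta}m(iy/\rho^n)\to(iy)^\beta\omega(iy)$ for every $y>0$. By Lemma~\ref{lem:compact}, this limit is the restriction of a Herglotz function $\tilde m$. It is finite and not identically zero, so $\tilde m$ and $m$ are nontrivial. The identity theorem gives $\tilde m(\rho z)=\rho^\beta\tilde m(z)$. Thus $z^{-\beta}\tilde m(z)$ is the required extension, and $m_{\beta,\omega}=\tilde m$.

(b) By \eqref{eq:scale}, $\cL_s=\cK_{s^\beta\tilde m(\cdot/s)}[1]$. This is the kernel of a transfer matrix, and $s^\beta\tilde m(\cdot/s)$ does not change when $s$ is replaced by $\rho s$. Continuity in $s$ follows from that of $t_{\tilde m}(s)$.

(c) The properties of $r=\sqrt{\sigma_H}$ were noted before \eqref{eq:geom}. By (a), $\omega(iy)$ is continuous, nowhere zero and multiplicatively periodic, so $|\omega(iy)|\asymp1$. Hence $m(iy)/\tilde m(iy)\to1$ and $r^\beta|\tilde m(i/r)|\asymp1$. By \eqref{eq:geom}, $\cK_H(L,\cdot,\cdot)=\cK_m[r(L)]$ for large $L$. So \eqref{eq:cycle} is Theorem~\ref{thm:comp} with $g(r)=r^\beta$.
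\end{proof}

\section{Special case: the Julia set of a quadratic polynomial}\label{sec:quad}

We use the notation of Section~\ref{sec:introM} and some classical facts \cite{Bro,Mil}. The set $\sE_0$ is completely invariant, and $\mu$ is even and $T$-invariant. The function $G\ge0$ is continuous on $\bbC$ and vanishes exactly on $\sE_0$. It satisfies $G\circ T=2G$, and $G(x)=\log|x|+O(1)$ as $x\to\infty$.

If $F(z)\in\sE_0$, then $F(z/\rho^k)\in\sE_0\subset\bbR$ for all $k\ge0$. Since $F$ is real on $\bbR$ and injective near $0$, this forces $z\in\bbR$. So $M>0$ off the real line, and
\begin{equation}\label{eq:M}
M(\rho z)=2M(z),\qquad M(iy)\asymp y^{1/\kappa}\quad(y>0).
\end{equation}

\subsection{Renormalization}
Since $\mu$ is even, $xp_n=a_{n+1}p_{n+1}+a_np_{n-1}$, where $a_0=0$. The $q_n$ obey the same recursion for $n\ge1$, and $q_0=0$. The next lemma is classical \cite{BGH,BBM}; we include its short proof.

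\begin{lemma}\label{lem:renorm}
For $n\ge0$,
\begin{gather}
p_{2n}(z)=p_n(T(z)),\qquad q_{2n}(z)=z\,q_n(T(z)),\qquad m_\mu(z)=z\,m_\mu(T(z)),\label{eq:pq}\\
a_{2n}^2+a_{2n+1}^2=\lambda,\qquad a_{2n+1}a_{2n+2}=a_{n+1},\label{eq:a}\\
a_{2n}\le\min(1,a_n),\qquad 1\le a_{2n+1}^2\le\lambda.\label{eq:abound}
\end{gather}
\end{lemma}

\begin{proof}
The polynomial $p_n\circ T$ has norm one. It is orthogonal to odd polynomials, and to even polynomials of lower degree because these are polynomials in $T$. So it equals $p_{2n}$. Symmetrizing in $x$ replaces $1/(x-z)$ by $z/(T(x)-T(z))$, which gives the rest of \eqref{eq:pq}. Expanding both sides of $x^2p_{2n}=(T+\lambda)\cdot(p_n\circ T)$ by the recursion gives \eqref{eq:a}.

We prove the first bound in \eqref{eq:abound} by induction; the second then follows from \eqref{eq:a}. The case $n=0$ is trivial. For $n\ge1$, the induction hypothesis gives
\[
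a_{2n-1}^2=\lambda-a_{2n-2}^2\ge\max(1,\lambda-a_{n-1}^2).
\]
So $a_{2n}=a_n/a_{2n-1}\le a_n$. If $n$ is even, then $a_n\le1$ by induction. If $n$ is odd, then $\lambda-a_{n-1}^2=a_n^2$, so $a_{2n-1}\ge a_n$. In both cases $a_{2n}\le1$.
\end{proof}

\subsection{An exactly self-similar Christoffel sum}
\begin{lemma}\label{lem:Sigma}
Let either $u_n=p_n(\xi)$ and $\theta=1$, or $u_n=q_n(\xi)$ and $\theta=\xi$. There is a continuous increasing bijection $\Sigma$ of $[0,\infty)$ such that
\[
\Sigma(2\ell)=2\theta^2\,\Sigma(\ell),\qquad S_n:=\sum_{j<n}u_j^2\sim\Sigma(n)\quad(n\to\infty).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: the boundary term.} By \eqref{eq:pq}, $u_{2n}=\theta u_n$. Put $e_0=0$ and $e_n=a_nu_{n-1}u_n$ for $n\ge1$. The recursion gives
\begin{equation}\label{eq:edge}
\xi u_n^2=e_n+e_{n+1},\qquad n\ge0.
\end{equation}
Summing this with alternating signs over the indices below $2n$ gives the first of the identities
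\[
S_{2n}=2\theta^2S_n+e_{2n}/\xi,\qquad \xi e_{2n}=\theta^2(a_{2n}^2u_n^2+e_n).
\]
The second is the recursion at the index $2n-1$, multiplied by $a_{2n}u_{2n}$ and simplified by \eqref{eq:a}. Define
\[
D=\xi(2\xi-1)>0,\qquad \gamma_n=\sum_{j\ge0}2^{-j}a_{2^{j+1}n}^2,\qquad \Sigma(n)=S_n+\frac{e_n+\gamma_nu_n^2}{D}.
\]
Since $1/\xi+1/D=2\xi/D$ and $\gamma_n=a_{2n}^2+\gamma_{2n}/2$, we get
\begin{equation}\label{eq:double}
\Sigma(2n)=2\theta^2S_n+\frac{2\theta^2(a_{2n}^2u_n^2+e_n)+\theta^2\gamma_{2n}u_n^2}{D}=2\theta^2\,\Sigma(n).
\end{equation}

\textbf{Step 2: the increments.} Let $Q_n=\Sigma(n+1)-\Sigma(n)$ and $y_n=a_{n+1}u_{n+1}$. By \eqref{eq:edge} and $D-\xi=2\lambda$,
\[
DQ_n=(2\lambda-\gamma_n)u_n^2+2u_ny_n+\frac{\gamma_{n+1}}{a_{n+1}^2}\,y_n^2.
\]
Lemma~\ref{lem:renorm} gives $0\le\gamma_n\le2\min(1,a_n^2)$ and $\gamma_{n+1}\ge a_{2n+2}^2\ge a_{n+1}^2/\lambda$. So the coefficients of this form are bounded, and
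\[
DQ_n\ge(2\lambda-2)u_n^2+2u_ny_n+\lambda^{-1}y_n^2.
\]
The form on the right has determinant $1-2/\lambda>0$. Hence, uniformly in $n$,
\begin{equation}\label{eq:Q}
Q_n\asymp u_n^2+y_n^2>0.
\end{equation}

Now $y_{2n}=a_{2n+1}u_{2n+1}$ and $y_{2n+1}=\xi u_{2n+1}-a_{2n+1}u_{2n}$, with $1\le a_{2n+1}^2\le\lambda$. So both $Q_{2n}$ and $Q_{2n+1}$ are comparable to $u_{2n}^2+u_{2n+1}^2$. By \eqref{eq:double}, their sum is $2\theta^2Q_n$. Therefore there is $\eta<1$, independent of $n$, with
\begin{equation}\label{eq:half}
\max(Q_{2n},Q_{2n+1})\le\eta\cdot2\theta^2Q_n.
\end{equation}

\textbf{Step 3: the extension.} By \eqref{eq:double}, the formula $\Sigma(n/2^k)=(2\theta^2)^{-k}\Sigma(n)$ defines $\Sigma$ on the nonnegative dyadic rationals. It is strictly increasing by \eqref{eq:Q}. By \eqref{eq:half}, its increment over any interval $[n/2^k,(n+1)/2^k]\subset[0,N]$ is at most $\eta^k\Sigma(N)$, for integers $N\ge1$ and $k\ge0$. So $\Sigma$ extends to a continuous, strictly increasing function with the same scaling. It vanishes at $0$ and is unbounded.

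Finally, $e_n=\xi u_n^2-u_ny_n$, so $|S_n-\Sigma(n)|\le CQ_n$ by \eqref{eq:Q}. For $2^k\le n<2^{k+1}$ we have $Q_n\le(2\theta^2\eta)^kQ_1$ and $\Sigma(n)\ge(2\theta^2)^k\Sigma(1)$. Thus $S_n/\Sigma(n)=1+O(\eta^k)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:type}}
The growth of a transfer matrix can be read from a single entry.

\begin{lemma}\label{lem:growth}
Let $\fD,\cK$ be the transfer matrices and kernels of a canonical system, and fix $t$ with $\cK_{22}(t,0,0)>0$. Let $\fB=\fD(t,\cdot)U$ with $U\in\mathrm{SL}(2,\bbR)$. As $y\to\infty$, the quantities
\[
\log\|\fD(t,iy)\|,\qquad \log|\fB_{22}(iy)|,\qquad \tfrac12\log\cK_{22}(t,iy,iy)
\]
differ from each other by $O(\log y)$.
\end{lemma}

\begin{proof}
By \eqref{eq:kernel},
\[
(z-\ol w)\,\cK_{22}(t,z,w)=\fB_{22}(z)\ol{\fB_{21}(w)}-\fB_{21}(z)\ol{\fB_{22}(w)}.
\]
This is not identically zero, so $\fB_{21}$ and $\fB_{22}$ are linearly independent over $\bbR$. Put $h=-\fB_{21}/\fB_{22}$. Taking $w=z$ gives
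\[
\Im z\;\cK_{22}(t,z,z)=|\fB_{22}(z)|^2\Im h(z).
\]
So $h$ is a Herglotz function, and it is neither a real constant nor $\infty$. By \eqref{eq:herg}, the second and third quantities differ by $O(\log y)$.

The functions $\fB_{12}/\fB_{22}=\fB\star0$ and $\fB_{11}/\fB_{21}=\fB\star\infty$ are also Herglotz and not identically $\infty$. Applying \eqref{eq:herg} to them and to $h$ gives $\|\fB(iy)\|\le Cy^2|\fB_{22}(iy)|$. This compares the first two quantities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:type}]
Let $\Sigma_p,\Sigma_q$ be the two functions of Lemma~\ref{lem:Sigma}. Define $t(\ell)=\Sigma_p(\ell)+\Sigma_q(\ell)$, a continuous increasing bijection of $(0,\infty)$. We show that $\fD(t(\ell),\cdot)$ has $M$-type $\ell$.

For even $k$, apply Lemma~\ref{lem:rescale} to the system of $\mu$ with $r=\rho^k$ and $g=\xi^{-k}$. Call the resulting transfer matrix $W_k$. By \eqref{eq:pq}, its Weyl function is
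\[
m_k(z)=\xi^{-k}m_\mu(\xi+z/\rho^k)=F_k'(z)\,m_\mu(F_k(z)).
\]
This converges to $m_\sE(z)$ on $\bbC_+$. So by Lemma~\ref{lem:compact}, $m_\sE$ is a Herglotz function, $\fD_{m_k}\to\fD$ and $\cK_{m_k}\to\cK$.

Fix a dyadic rational $\ell=n/2^j>0$, and let $N=2^k\ell$ for even $k\ge j$. At the origin, the kernel of $W_k(N,\cdot)$ has diagonal entries
\[
(2\xi^2)^{-k}\sum_{\nu<N}q_\nu(\xi)^2\to\Sigma_q(\ell),\qquad 2^{-k}\sum_{\nu<N}p_\nu(\xi)^2\to\Sigma_p(\ell).
\]
By \eqref{eq:trace}, it follows that $W_k(N,\cdot)\to\fD(t(\ell),\cdot)$ and
\begin{equation}\label{eq:diag}
\cK_{11}(t(\ell),0,0)=\Sigma_q(\ell),\qquad \cK_{22}(t(\ell),0,0)=\Sigma_p(\ell).
\end{equation}
By continuity, \eqref{eq:diag} holds for all $\ell>0$.

By \eqref{eq:pq}, the nonzero real vector
\[
v=\diag(\xi^{-k},1)\,v_N(\xi)=\begin{pmatrix}-\xi^{-j}q_n(\xi)\\ p_n(\xi)\end{pmatrix}
\]
does not depend on $k$. By \eqref{eq:column} and \eqref{eq:pq}, the second component of $W_k(N,z)v$ is
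\[
p_N(\xi+z/\rho^k)=p_n\big(F_{k-j}(z/\rho^j)\big)\to p_n\big(F(z/\rho^j)\big).
\]
Choose $U\in\mathrm{SL}(2,\bbR)$ with second column $v$, and put $\fB=\fD(t(\ell),\cdot)U$. Then $\fB_{22}(z)=p_n(F(z/\rho^j))$.

By \eqref{eq:M}, $G(F(iy/\rho^j))=2^{-j}M(iy)\to\infty$ as $y\to\infty$. Since $\log|p_n(x)|=nG(x)+O(1)$ as $x\to\infty$, we obtain
\[
\log|\fB_{22}(iy)|=\ell M(iy)+O(1).
\]
Also $\log y=o(M(iy))$ by \eqref{eq:M}. So Lemma~\ref{lem:growth} gives
\[
\lim_{y\to\infty}\frac{\log\cK_{22}(t(\ell),iy,iy)}{2M(iy)}=\ell
\]
for dyadic $\ell$. By \eqref{eq:kernel} the quotient is nondecreasing in $\ell$, so the same limit holds for every $\ell>0$. A second application of Lemma~\ref{lem:growth} proves (a), with $\ell(\cdot)$ the inverse of $t(\cdot)$.

By \eqref{eq:diag}, $b(\ell)=\Sigma_p(\ell)/\ell$ and $c(\ell)=\ell^{-\kappa}\sqrt{\Sigma_p(\ell)\Sigma_q(\ell)}$. Since $\sqrt{2\cdot2\xi^2}=|\rho|=2^\kappa$, all claims in (b) follow from Lemma~\ref{lem:Sigma}.
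\end{proof}

\end{document}
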